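# Thermostatting by deterministic scattering at all field strengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the field-driven periodic Lorentz gas thermostatted by deterministic, time-reversible collisions, for which Klages, Rateitschak and Nicolis found a steady state numerically. We prove that their baker rule loses ergodicity in a range of fields. We also prove that this rule, or any reversible rule preserving the Maxwellian flux, can be changed by an arbitrarily small amount so that the gas has a unique attracting steady state for all fields and temperatures at once. In every nonzero field this state has finite energy, is singular and carries a current. In weak fields it obeys Ohm's law and the Einstein relation.

A thermostat removes the energy that a driving force feeds into a system, so that a steady state can form. The deterministic thermostats common in simulations do this by a velocity-dependent friction [1]. They are time-reversible and tie transport to phase-space contraction, but they alter the motion everywhere. Stochastic walls act only at the boundary and are accessible to Markov chain methods [2], but they give up determinism.

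The standard test case is the periodic Lorentz gas in an electric field. With Gaussian friction, Chernov, Eyink, Lebowitz and Sinai proved the existence of a steady state, Ohm's law and the Einstein relation for weak fields [3]. Chernov and Dolgopyat did the same, again for weak fields, when the energy is reset at collisions [4]. In strong fields the Gaussian model is observed to lose ergodicity [5]. Klages, Rateitschak and Nicolis (KRN) replaced the friction by a reversible collision rule, built from the baker map, which makes each disk act as a heat bath [6–8]. Their simulations show a steady state and no ergodic breakdown as the field grows. They saw periodic windows only when the baker map and its inverse alternate too coarsely along the disk [7]. We know of no published proof of a steady state for this kind of thermostat.

In this Letter we show that a breakdown does occur for the KRN rule, and that an arbitrarily small change removes every breakdown. The modified rule introduces no new variables and does not depend on the field. It reads sparse binary digits of the impact point, in the spirit of the infinitely fine alternation that Ref. [7] regards as ideal. The use of rapidly separating scales recalls Anosov and Katok [9]. Deterministic approximations of a single random reflection were constructed by Angel, Burdzy and Sheffield [10]. Here we have to control infinitely many collisions and all fields together.

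Disks of radius 1 sit on a triangular lattice with gap $0<w<4/\sqrt3-2$, so that every straight line enters a disk. Between collisions $\dot v=\varepsilon$, where $\varepsilon\in\mathbb R^2$. A point of a disk is labelled by $b\in[0,1)$ and has outward normal $q(b)=(\cos2\pi b,\sin2\pi b)$. Following KRN, we code an outgoing velocity at angle $\gamma$ to the normal by
$$u=(x,y)=\Big(\frac{1+\sin\gamma}2,\,Y(|v|)\Big)\in Q=(0,1)^2,\qquad Y(v)=\sqrt{\frac2\pi}\int_0^{v/\sqrt T}t^2e^{-t^2/2}\,dt .$$
Area on $Q$ is the Maxwellian flux at temperature $T$. The states $z=(b,u)$ form the phase space $\Omega$.

A flight from $z$ lasts a time $\tau(z)$. It ends with velocity $v^-$ at the point $b'$ of the disk displaced by a lattice vector $a(z)$. Let $u^-$ be the code of $-v^-$. The map $F(b,u)=(b',u^-)$ is an involution.

A *collision rule* is a measurable family $J_b$ of area-preserving involutions of $Q$, which turn $u^-$ into the next outgoing code. With $J(b,u)=(b,J_bu)$, the dynamics is $S=J\circ F$. It is time-reversible, since $JSJ=S^{-1}$. We write $z_n=(b_n,u_n)=S^nz$, $a_n=a(z_n)$ and $X_n=a_0+\dots+a_{n-1}$.

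The KRN rule is an example. It acts on $(\sin|\gamma|,Y)$ by the baker map $M$ if the particle arrives from one side of the normal, and by $M^{-1}$ if it arrives from the other. The particle leaves on the opposite side. The roles of the two sides alternate with the parity of $\lfloor10^8\beta\rfloor$, where $\beta=2\pi b$ is measured from a symmetry axis of the lattice [7].

**Theorem 1.** *Let $J^0$ be any collision rule and let $\delta>0$. There is a collision rule $J$, with $|J_bu-J^0_bu|<\delta$ outside a set of volume $\delta$, such that the following hold for every $T>0$ and every $\varepsilon\in\mathbb R^2$.*

*(i) There is an $S$-invariant probability measure $\mu_\varepsilon$ on $\Omega$ such that $S^n_*\nu\to\mu_\varepsilon$ weakly for every absolutely continuous law $\nu$. If $\nu$ is Lebesgue measure, averages of Lipschitz functions converge faster than any power of $n$. The measure $\mu_0$ is Lebesgue measure.*

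*(ii) For Lebesgue-almost every initial state, the empirical measures of the orbit converge to $\mu_\varepsilon$. The time averages of the velocity and the kinetic energy converge to finite constants. The mean velocity $j(\varepsilon)$ is continuous in $\varepsilon$.*

*(iii) If $\varepsilon\ne0$, then $\varepsilon\cdot j>0$ and $\mu_\varepsilon$ is singular. The mean rate of phase-space contraction equals the entropy production $\varepsilon\cdot j/T$.*

*(iv) As $\varepsilon\to0$, $j(\varepsilon)=D\varepsilon/T+o(|\varepsilon|)$. Here $D=\lim_n\mu_0(X_n\otimes X_n)/(2n\mu_0(\tau))$ is the zero-field diffusion matrix, and it is positive definite.*

**Theorem 2.** *Let $w=0.2361$, and let the field be perpendicular to a line joining neighbouring disks. For the unmodified KRN rule there is an open interval of values of $|\varepsilon|/T$ in which a set of initial states of positive volume bounces forever between two disks. These orbits carry no current, and no single measure describes their time averages.*

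Only $\varepsilon/T$ enters the map $S$, so we set $T=1$. For measures, $\|\cdot\|$ denotes the supremum over events.

We begin with the flights. By compactness there are $L_1,d_1>0$ such that every segment of length $L_1$ penetrates a disk to depth $d_1$. A free arc of length $L_1$ must therefore turn by at least $d_1/L_1$. A parabola turns by at most $\pi$, so all flights have length at most some $L$ independent of $\varepsilon$. The length is at least $\tau|v|/4$ and at least $|\varepsilon|\tau^2/4$. Hence
$$\tau\le\min\Big(\frac{4L}{|v|},\,2\sqrt{\frac L{|\varepsilon|}}\Big),\qquad \int_0^\tau|v(t)|^2dt\le L\sqrt{|v|^2+2|\varepsilon|L}.\tag1$$

A flight of duration $t$ and displacement $\Delta=a+q(b')-q(b)$ has $v=\Delta/t-\varepsilon t/2$ and $v^-=\Delta/t+\varepsilon t/2$. Changing variables at fixed $b$ gives
$$du=\sqrt{2\pi}\,\big(v\cdot q(b)\big)\,\big|v^-\!\cdot q(b')\big|\,t^{-2}e^{-|v|^2/2}\,db'\,dt.\tag2$$
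Only the exponential changes under reversal, and $|v^-|^2-|v|^2=2\varepsilon\cdot\Delta$. So $F$ and $S$ multiply volume locally by $e^{-\varepsilon\cdot\Delta}$.

Call a dyadic square of side $2^{-k}$ a *$k$-square*. Let $Z^k_\varepsilon$ be the set of states whose flight ends tangentially, or with $u^-$ on the boundary of a $k$-square. Off this set the flight depends smoothly on $(\varepsilon,z)$, and the set is closed in $(\varepsilon,z)$.

For each fixed $(\varepsilon,b)$ it has zero area in $u$. Tangential flights are critical values of $(b',t)\mapsto v$, so Sard's theorem applies to them. Prescribing the speed or the incidence angle of $v^-$ imposes an analytic equation on $(b',t)$, which is nontrivial, as one sees by letting $t\to0$.

For a $k$-square $C$, let $G_k(\varepsilon,b,C)$ be the law of $(a,b',C^-)$ when $u$ is uniform in $C$. Here $C^-$ is the $k$-square containing $u^-$. Given an integer $m_k$, define $\bar G_k$ from $G_k$ by two changes. We truncate $b$ to $m_k$ binary digits, and we replace the digits of $b'$ after the $m_k$-th by independent fair bits. Put $\eta_k=2^{-3k^2}$.

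**Lemma 1.** *If $m_k$ is large enough, then for all $|\varepsilon|\le k$:*

*(A) $\|G_k-\bar G_k\|\le\eta_k$ for all $b$ and $C$.*

*(B) For each $b$ there is an open set $U_k(b)\subset Q$ of area at most $\eta_k$ that contains $\{u:(b,u)\in Z^k_\varepsilon\}$. It depends on $b$ only through its first $m_k$ digits.*

*Proof.* By (2), the variables $(a,b',t,C^-)$ have a density. It is continuous in $(\varepsilon,b)$ at every point representing a flight with $u$ in the interior of $C$ and $(b,u)\notin Z^k_\varepsilon$. These points carry all the mass, so by Scheffé's argument $G_k$ is continuous in total variation. For $|\varepsilon|\le k$ it is therefore uniformly continuous, and its densities form a compact subset of $L^1$. Dyadic averaging converges uniformly on such a set. This gives (A).

For (B), take the union of the fibres of $Z^k$ over a closed ball around $(\varepsilon,b)$. As the ball shrinks, these closed sets decrease to the fibre at its centre, which is null. Compactness gives a uniform radius, and outer regularity gives the open sets. ∎

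We now build the rule. First we approximate $J^0$ by permutations, in the manner of Halmos [11]. Take $p$ with $2^{1-p}<\delta$. For $p$-squares $C,C'$ let
$$E_{CC'}=\{(b,u):u\in C,\ J^0_bu\in C'\}.$$
The fibres of $E_{CC'}$ and $E_{C'C}$ over each $b$ have equal areas. For large $K_0$, approximate the partition of each $[0,1)\times C$ into these sets by unions of dyadic cubes of side $2^{-K_0}$, with total error below $\delta/4$.

Over each $b$-interval, pair the squares assigned to $E_{CC'}$ with those assigned to $E_{C'C}$, as far as their numbers allow, and fix the rest. The unpaired volume is at most the total error. We obtain involutions $\Pi_b$ of the $K_0$-squares that depend on the first $K_0$ digits of $b$. Outside volume $\delta/2$, they send $u$ into the same $p$-square as $J^0$ does. We also require $2^{-K_0}<\delta/2$.

For $k>K_0$ choose $m_k$ as in Lemma 1, with $m_k\ge k^2$ and $m_{k+1}\ge m_k+3k$. The *window of level $k$* consists of the digits $m_k+1,\dots,m_k+3k$ of $b$. Its first $k$ digits form a *switch*, and level $k$ is *on* if they all vanish. The other digits form $k$ pairs $\sigma_{k,1},\dots,\sigma_{k,k}$. For almost every $b$ only finitely many levels are on. For the remaining $b$ let $J_b$ be the identity.

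Write $u^{(i)}\in\{0,1\}^2$ for the $i$-th binary digits of $(x,y)$, and $\oplus$ for addition mod 2.

- If no level is on, $J_b$ acts by $\Pi_b$ on the first $K_0$ digit pairs, and by $u^{(i)}\mapsto u^{(i)}\oplus\sigma_{i,i}$ for $i>K_0$.
- If $\kappa$ is the largest level that is on, $J_b$ acts by $u^{(i)}\mapsto u^{(i)}\oplus\sigma_{\max(i,\kappa),i}$ for all $i$.

Each $J_b$ is an area-preserving involution. The second case occupies volume at most $2^{-K_0}$, so $J$ is as close to $J^0$ as required. The first case makes small changes at every scale. The second makes rare large changes, which will destroy traps in any field.

To analyse $S$, we compare it with Markov chains $P_K$, $K\ge K_0$. The chain $P_K$ follows the same dynamics, except that at each collision the windows of levels above $K$ are replaced by fresh fair bits. It has two useful properties.

- After a collision, $u$ is uniform in its $K$-square, given that square, $b$ and the past.
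- With probability $2^{-K-1}$, level $K+1$ is on, and then $u$ is uniform in all of $Q$.

From now on fix an arbitrary $E$ and let $|\varepsilon|\le E$. Constants $C,c>0$ may depend on $E$ and on the rule. The rule does not depend on $E$. Let $\ell_1,\ell_2$ be a basis of the lattice, and put $\ell_0=0$.

**Lemma 2.** *There is an $N$ such that, with $\alpha_K=c\,2^{-NK}$, the chain $P_K$ started at any $z$ satisfies*
$$\mathrm{Prob}\big(z_N\in dz',\ X_N=a(z)+\ell_i\big)\ge\alpha_K\,dz',\qquad i=0,1,2.$$
*Consequently it has a stationary law $\pi_K$, and $\|\nu P_K^n-\pi_K\|\le(1-\alpha_K)^{\lfloor n/N\rfloor}$ for every $\nu$.*

*Proof.* Say that two boundary points *see* each other if they are joined by a free segment that is transversal at both ends. This relation is open and symmetric, and every point sees some point. Call two points equivalent if they are joined by an even number of such segments. The classes are open, so each circle lies in one class.

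Among three mutually neighbouring disks, the point of one that faces the centre of the triangle sees both others. So neighbouring circles are equivalent, and there is only one class. A chain of segments can be lengthened by two, and its endpoints can be moved slightly. By compactness, a single even number $N-1$ joins every point of disk $0$ to every point of disk $\ell_i$.

For $u$ uniform in $Q$, the density of $(a,b')$ is the integral of (2) over the nontangential flights. It is lower semicontinuous in $(\varepsilon,b,b')$. It is positive when the two points see each other, because for small $t$ the parabola is close to the segment. The $(N-1)$-step density is therefore positive and, by Fatou's lemma, lower semicontinuous. Thus it is bounded below for $|\varepsilon|\le E$. It remains to require level $K+1$ to be on at $N$ successive collisions. The last statement is Doeblin's theorem. ∎

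Say that a law has *depth $K$* if it has a density that depends on $u$ only through its $K$-square.

**Lemma 3.** *Let $K\ge\max(K_0,E)$, and start $S$ and $P_K$ from the same law of depth $K$.*

*(a) The probabilities of an event determined by the $a_i$, $i<n$, and by the first $K$ digits of $b_i$ and $u_i$, $i\le n$, differ by at most $n2^{-3K^2}$.*

*(b) The probabilities of an event determined by $u_n$ and the first $m_{K+1}$ digits of $b_n$ differ by at most $\delta_K=C2^{-K^2}$, uniformly in $n$.*

*Proof.* We compare $P_{k-1}$ with $P_k$ for $k>K$. Let $C_n$ be the $k$-square of $u_n$. In both chains $u_n$ is uniform in $C_n$, given $C_n$, $b_n$ and the past. Thus $(a_{n-1},b_n,C_n)$ is a Markov chain. One step draws $(a,b',C^-)$ from $G_k$. It then computes the new square from $C^-$, the first $m_k$ digits of $b'$, the window of level $k$, and fresh bits. The only difference is that $P_k$ reads this window from $b'$, while $P_{k-1}$ draws it afresh.

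Replace $G_k$ by $\bar G_k$ in both chains. By (A), this changes the law of $n$ steps by at most $n\eta_k$. After the replacement, the window of level $k$ consists of fair bits, independent of $a$, $C^-$ and the first $m_k$ digits of $b'$. The next flight does not depend on these bits either.

The two modified chains therefore give *the same* law to the sequence formed by the $a_i$, the $C_i$ and the first $m_k$ digits of the $b_i$. For the original chains, the laws of this sequence differ by at most $2n\eta_k$. We may append the last $u_n$, since it is conditionally uniform in $C_n$.

For events as in (b), use this bound up to time $t_k=2^{k^2}$. At later times, Lemma 2 puts the law of each chain within $2(1-\alpha_k)^{\lfloor t_k/N\rfloor}$ of its law at time $t_k$. So the difference is at most $C2^{-k^2}$ for all $n$.

Summing over $k>K$ proves both bounds with $P_{K'}$ in place of $S$, for every $K'>K$. It remains to let $K'\to\infty$ at fixed $n$. The randomized rule and $J$ both preserve volume and fix $b$. They agree in the first $K'$ digits of $u$ outside probability $2^{1-K'}$. Their actions on densities therefore converge in $L^1$, first for uniformly continuous densities and then for all. The transfer operators of $P_{K'}$ are thus contractions converging strongly to that of $S$. Every probability in question is a finite sum of integrals of products of these operators and indicator functions, so it converges. ∎

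*Proof of Theorem 1(i).* Let $\nu$ have finite depth and let $A$ be a dyadic cube. Lemmas 2 and 3 give
$$\limsup_n|S^n_*\nu(A)-\pi_K(A)|\le\delta_K$$
for all large $K$. So $S^n_*\nu(A)$ has a limit independent of $\nu$. Laws of finite depth are dense in total variation among absolutely continuous laws. All of the latter therefore converge weakly to one measure $\mu=\mu_\varepsilon$ on the closure of $\Omega$.

From now on $\nu$ has depth $0$. For large $n$ put
$$K(n)=\Big\lfloor\frac{\log_2n}{2N}\Big\rfloor .$$
For $K=K(n)$ we have $\alpha_K\ge cn^{-1/2}$. Moreover $\delta_K$, $n2^{-3K^2}$ and $(1-\alpha_K)^{n/N}$ all decay faster than any power of $n$. Truncating $b$ to $m_{K+1}$ digits changes a Lipschitz function by $O(2^{-K^2})$. This proves the stated rate, uniformly for $|\varepsilon|\le E$.

Since $S$ is discontinuous, invariance needs an argument. Lemmas 1 and 3(b) give three bounds for the deterministic orbit, uniformly in $n\ge1$ and for large $K$ and $k$:
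$$\mathrm{Prob}(u_n\in B)\le4^K|B|+\delta_K,\tag3$$
$$\mathrm{Prob}(\text{the level-}k\text{ switch of }b_n\text{ shows a given pattern})\le2^{-k}+\eta_k+\delta_k,\tag4$$
$$\mathrm{Prob}\big(u_n\in U_k(b_n)\big)\le4^k\eta_k+\delta_{k-1}.\tag5$$
Taking $K\approx\sqrt{\log_2(1/|B|)}$ in (3) yields
$$\mathrm{Prob}(u_n\in B)\le C|B|^{9/10}.\tag6$$

Open sets can only lose mass in a weak limit. So (6) holds for $\mu$, and (4) shows that the $b$-marginal of $\mu$ has no atoms. Hence $\mu$ lives on $\Omega$ and does not charge the faces of dyadic cubes. Then (4) also holds for $\mu$, and (5) gives $\mu(Z^k_\varepsilon)=0$ for all $k$.

It follows that $F$ is continuous $\mu$-almost everywhere, so $F_*S^n_*\nu\to F_*\mu$. The limit has the same $b$-marginal as $\mu$ and does not charge faces. The convergence therefore holds on dyadic cubes.

By (4), for all these measures, the probability that some level above $K$ is on is at most $C2^{-K}$. Outside this event, the first $K$ digits of $J_bu$ depend on finitely many digits of $(b,u)$. Letting $n\to\infty$ and then $K\to\infty$ gives $S^{n+1}_*\nu(A)\to S_*\mu(A)$ for every dyadic cube $A$. Thus $S_*\mu=\mu$. For $\varepsilon=0$ Lebesgue measure is invariant, so it equals $\mu_0$. ∎

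*Proof of (ii).* Let $\nu$ be Lebesgue measure. Let $g$ be the indicator of a dyadic cube, or the number of leading ones in the binary expansion of $y$. Put $K=K(n)$. By (6), replacing $g$ by $\min(g,K)$ costs at most $C2^{-9K/10}$ in the mean.

Under $P_K$, Lemma 2 bounds the mean deviation of the $n$-step average of $\min(g,K)$ from its stationary mean by $CK(n\alpha_K)^{-1/2}$. Lemma 3 transfers this to $S$ and $\mu$. For some $c>0$ we get
$$\int\Big|\frac1n\sum_{i<n}g(z_i)-\mu(g)\Big|\,d\nu\le Cn^{-c}.$$
The averages thus converge almost surely along $n=\lfloor l^{2/c}\rfloor$, $l=1,2,\dots$. Since $g\ge0$, they converge along all $n$. In particular the empirical measures converge weakly to $\mu$.

The functions $a$, $\tau$ and $\int_0^\tau|v|^2dt$ are continuous $\mu$-almost everywhere. For $\varepsilon\ne0$ the first two are bounded. By (1), the third is at most $C\sqrt{1+g}$ for the second choice of $g$, so it is uniformly integrable along the orbit. All three averages converge. This gives a finite mean kinetic energy and
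$$j(\varepsilon)=\mu_\varepsilon(a)/\mu_\varepsilon(\tau).$$
For $\varepsilon=0$, Lebesgue measure is ergodic by (i), the three functions are integrable, and Birkhoff's theorem applies.

At any given field, $F$ is continuous in $\varepsilon$ for almost every $z$, and its Jacobian is bounded above and below. So the transfer operator of $S$ is strongly continuous in $\varepsilon$, and finite-time averages are continuous. The uniform rate in (i) then makes $\mu_\varepsilon$ weakly continuous.

The functions $a$ and $\tau$ are jointly continuous in $(\varepsilon,z)$ off the null sets $Z^k_\varepsilon$. Also $\tau\le Cy^{-1/3}$ by (1), so (6) gives $\mu_\varepsilon(\tau^2)\le C$. Hence $\mu_\varepsilon(a)$, $\mu_\varepsilon(\tau)$ and $j$ are continuous. ∎

*Proof of (iii) and (iv).* We derive a Kawasaki formula, as in Ref. [3]. Take $\nu\propto e^{\varepsilon\cdot q(b)}dz$, which has depth $0$ and is preserved by $J$. The Jacobian of $F$ gives
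$$F_*(e^{-\varepsilon\cdot a}\nu)=S_*(e^{-\varepsilon\cdot a}\nu)=\nu.\tag7$$
Put $f=1-e^{-\varepsilon\cdot a_0}$. Then $\nu(f)=0$ and $\nu(a_n)-\nu(a_{n-1})=\nu(fa_n)$. Since $a\circ F=-a$, we also have $2\nu(a_0)=\nu(fa_0)$. Therefore
$$\mu_\varepsilon(a)=\tfrac12\nu(fa_0)+\sum_{n\ge1}\nu(fa_n).\tag8$$
Lemmas 2 and 3(a), with $K=K(n)$, give $|\nu(fa_n)|\le C_r|\varepsilon|n^{-r}$ for every $r$. The same argument gives $|\mu_0(a_n\otimes a_0)|\le C_rn^{-r}$.

The involution $R_n=FS^{n-1}$ reverses the first $n$ flights. At zero field it preserves volume, so the matrices $\mu_0(a_n\otimes a_0)$ are symmetric. Now $f=\varepsilon\cdot a_0+O(|\varepsilon|^2)$, and finite-time averages are continuous in $\varepsilon$. Dominated convergence in (8) gives
$$\mu_\varepsilon(a)=\tfrac12\Sigma\varepsilon+o(|\varepsilon|),\qquad\text{where}\quad \mu_0(X_n\otimes X_n)=n\Sigma+O(1).\tag9$$
Dividing by $\mu_\varepsilon(\tau)$ gives the formula in (iv).

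Both positivity statements follow from one fact: for every field and every unit vector $e$,
$$\nu(|e\cdot X_n|)\to\infty.\tag{10}$$
To prove it, choose $i$ with $e\cdot\ell_i\ne0$ and let $K=K(n)$. By Lemma 2, each block of $N$ steps of $P_K$ can be generated as follows. With probability $2\alpha_K$, independently of the past, toss a fair coin. Give the block the displacement $a(z)$ or $a(z)+\ell_i$ accordingly, and draw its final state uniformly. Otherwise use the remainder of the transition kernel.

The coins affect nothing but the displacement. With probability tending to one there are at least $c\sqrt n$ of them. Given everything else, $e\cdot X_n$ is a constant plus $e\cdot\ell_i$ times a binomial variable. So the probability that it lies in a fixed bounded interval tends to zero. By Lemma 3(a) this also holds for $S$, which proves (10). At $\varepsilon=0$, (9) and (10) show that $\Sigma$ is positive definite.

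For $\varepsilon\neq0$, iterating (7) gives $(R_n)_*(e^{-\varepsilon\cdot X_n}\nu)=\nu$. This is the Evans–Searles identity [12],
$$\nu(X_n=-\ell)=e^{-\varepsilon\cdot\ell}\,\nu(X_n=\ell).$$
For $W=\varepsilon\cdot X_n$ it implies
$$\nu(W)=\nu\big(W\tanh(W/2)\big)\ge\nu(|W|)-1\to\infty.$$
The bounds on the terms of (8) give $\nu(W)=n\,\varepsilon\cdot\mu_\varepsilon(a)+O(1)$. Hence $\varepsilon\cdot j>0$. The contraction rate is $\mu_\varepsilon(\varepsilon\cdot\Delta)/\mu_\varepsilon(\tau)=\varepsilon\cdot j$.

Finally, the absolutely continuous part of $\mu_\varepsilon$ is invariant, because $S$ is nonsingular. If it were nonzero, (i) would force $\mu_\varepsilon$ itself to be absolutely continuous. Then $J_*\mu_\varepsilon$ would be absolutely continuous and invariant, hence equal to $\mu_\varepsilon$. So $F=JS$ would preserve $\mu_\varepsilon$, giving $\mu_\varepsilon(a)=0$. This contradicts $\varepsilon\cdot j>0$. ∎

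We now return to the unmodified rule. We shall use the reversible KAM theorem [13] in the following form. Let $B\subset\mathbb R^2$ be a closed disk, and let $\omega$ be real analytic near $B$ with $\nabla\omega\ne0$. Consider a real-analytic map of the variables $(\chi,I)\in S^1\times B$ that is reversed by $\chi\mapsto-\chi$. If it is close enough to $(\chi+\omega(I),I)$ on a fixed complex neighbourhood, then its invariant circles fill a set of positive measure.

*Proof of Theorem 2.* Let the field point downward with strength $\varepsilon$, and take disks centred at $(0,0)$ and $(2+w,0)$. Drop a particle from rest onto the left disk, at angle $\theta$ from its top on the side facing the right disk. Let its impact speed be $v$, with $Y(v)<1/2$, and suppose that $M^{-1}$ acts. On this branch $M^{-1}$ halves the first coordinate and doubles the second. So the particle leaves with speed $v'$ at angle $\phi$ from the upward vertical, where
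$$Y(v')=2Y(v),\qquad\phi=\theta+\arcsin(\tfrac12\sin\theta).$$
Put $s=\cot\phi$ and $d=2+w-2\sin\theta$. For $\theta<\arctan2$ we have $s>0$. The particle reaches the mirror point on the right disk if
$$v'^2=\varepsilon d(1+s^2)/(2s).$$
If the rule there is the mirror image of the rule on the left, the particle is sent straight up, comes to rest, and retraces its path. For each $\varepsilon$ we thus have a family of periodic orbits parametrized by $\theta$, provided no other disk is in the way.

The required pair of parities occurs on an open part of every $\theta$-interval of length $10^{-7}$. Indeed, the two impact angles $\beta$ have a constant sum. This sum is a nonzero multiple of $\pi/3$, hence not a multiple of $10^{-8}$, so all four pairs of parities occur.

Take a section at the top of the vertical hop. Its coordinates are the position and the horizontal velocity $p$. Let $\Psi$ be the passage to the top of the other hop, followed by the mirror reflection. The return map is $\Psi^2$. The map $\Psi$ is analytic, is reversed by $R:p\mapsto-p$, and has a curve of fixed points parametrized by $\theta$.

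At a fixed point $D\Psi^{-1}=R\,D\Psi\,R$. Writing $e_p$ for the unit vector in the $p$ direction, we get
$$(D\Psi+D\Psi^{-1})e_p=2\,\frac{\partial p'}{\partial p}\,e_p .$$
If $|\partial p'/\partial p|<1$, the multipliers are therefore $1$ and $e^{\pm i\omega}$, with $\cos\omega=\partial p'/\partial p$.

To compute this derivative, define
$$h=\frac{v^2}\varepsilon,\qquad\rho=\frac{\cos\theta}{\sqrt{4-\sin^2\theta}},\qquad\lambda=\frac{d\ln v'}{d\ln v}=2\Big(\frac v{v'}\Big)^3e^{(v'^2-v^2)/2}.$$
Give the particle a small velocity $p$ towards the right disk, and measure first-order changes in units of $p/v$. The impact point moves horizontally by $h$, and the angle of incidence changes by $h/\cos\theta+1$. Hence
$$\delta\ln v'=\lambda\tan\theta,\qquad\delta\phi_1=(1+\rho)h/\cos\theta+\rho.$$

Let $\phi_1$ be the launch angle and $\phi_2$ the launch angle of the reversed flight, and put $s_i=\cot\phi_i$. The heights $H_i$ of the two impact points and their horizontal distance $d$ satisfy
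$$H_2-H_1=s_1d-\frac{\varepsilon d^2(1+s_1^2)}{2v'^2}=\frac{(s_1-s_2)d}2.$$
Let $\xi$ be the leftward displacement of the second impact point. Then $\delta d=-(h+\xi)$ and $\delta(H_2-H_1)=(h-\xi)\tan\theta$. Linearization gives
$$(\tan\theta+s)\,\xi=(\tan\theta-s)h+d(1-s^2)\,\delta\phi_1-2sd\lambda\tan\theta,$$
$$\delta\phi_2=\delta\phi_1+\frac{2(h-\xi)\tan\theta}{d(1+s^2)}.$$
Reading the second collision backwards gives $\delta\phi_2=(1+\rho)\xi/\cos\theta+\rho\Gamma$, where $\Gamma$ equals $\partial p'/\partial p$ up to sign. Thus
$$\Gamma=1+\frac{h-\xi}\rho\left[\frac{1+\rho}{\cos\theta}+\frac{2\tan\theta}{d(1+s^2)}\right].\tag{11}$$

Take $\sin\theta=4/5$ and put $r=(v/v')^2$. To the digits shown, $s=0.23624$, $\rho=0.32733$, $d=0.6361$, $h=1.421\,r$, and
$$\Gamma=-1.366-14.65\,r+4.82\,\lambda.$$
At fixed $\theta$, varying $v'$ amounts to varying $\varepsilon$. We have $Y(1.07)=0.234$, $Y(1.5)/2=0.239$ and $Y(1.09)=0.244$. So $v'=1.5$ gives $0.508<r<0.529$ and $\lambda<1.31$, whence $\Gamma<-2$. As $v'\to\infty$, the speed $v$ stays bounded and $\Gamma\to+\infty$. Hence $|\Gamma|<1$ for some $v'>1.5$.

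These orbits are unobstructed. The function
$$\frac{Y(v)}{vY'(v)}=\int_0^1t^2e^{v^2(1-t^2)/2}\,dt$$
is increasing, so $\lambda>1$ and $r$ decreases with $v'$. The vertical hop therefore reaches height at most $0.6+h/2<0.977$. The disk above it, centred at $(1.11805,1.93652)$, begins at height $0.988$ on that vertical. The crossing flight stays between heights $0.6$ and $0.6+sd/4<0.64$, below the upper row of disks. These margins persist when $\theta$ changes by $10^{-7}$, so we may also impose the parity condition.

For fixed $\varepsilon$, formula (11) is analytic in $\theta$ up to $\arctan2$. At that endpoint $s\to0$, $h$ stays bounded and $s\lambda\to\infty$, so $\Gamma\to\infty$. Thus $\Gamma$ is not constant in $\theta$. There is consequently a nonempty open set of pairs $(\theta,\varepsilon)$ for which the orbit exists, $|\Gamma|<1$ and $\partial_\theta\omega\ne0$.

The plane spanned by $e_p$ and $D\Psi e_p$ is invariant under $D\Psi$ and $R$, and is transverse to the curve of fixed points. It provides analytic coordinates $(\theta,\zeta)\in\mathbb R\times\mathbb C$ in which $R$ is $\zeta\mapsto\bar\zeta$ and
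$$\Psi(\theta,\zeta)=(\theta,e^{i\omega(\theta)}\zeta)+O(|\zeta|^2).$$
Put $\zeta=\epsilon_1I_1e^{i\chi}$ with $1<I_1<2$, and $I_2=\theta$. Then $\Psi$ is within $O(\epsilon_1)$ of $(\chi+\omega(I_2),I)$ on a fixed complex neighbourhood, and it is reversed by $\chi\mapsto-\chi$. For small $\epsilon_1$ the KAM theorem gives invariant circles filling a set of positive volume.

The orbits on these circles hit only the two disks. Each circle has zero volume and carries the time averages of its own orbits, so no single measure describes them all. ∎

The trapped set is confined by the fine alternation and is far too small to appear in the simulations of Refs. [6,7]. Those simulations may well show a conducting steady state that attracts most other initial states. We have not proved this for the unmodified rule, and Theorem 2 treats only one family of field directions.

The price of Theorem 1 is roughness. The modified rule is only measurable, the positions $m_k$ come from a compactness argument, and the convergence bounds deteriorate as the field grows. It would be interesting to know whether a piecewise smooth rule can thermostat at all fields, since Lyapunov exponents would then be available for comparison with Ref. [8].
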